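\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\e{\epsilon}

\title{A Short Proof of the Structure Theorem for\\ Least Gradient Problems with Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the problem of minimizing $\int_\Omega\phi(x,Du)$ among functions $u\in BV(\Omega)$ that lie above an obstacle $\psi$ and have prescribed boundary values, where $\phi(x,\cdot)$ is a norm. Fotouhi and Moradifam showed that one vector field $T$ with $\nabla\cdot T\le0$ calibrates every minimizer $w$ of this problem and of its relaxation, and that $\nabla\cdot T$ vanishes on $\{w>\psi\}$. We give a short, self-contained proof. It separates two convex sets in the space of measures and then tests with three explicit competitors. It needs no dual problem, no approximation by admissible Sobolev functions, and no Gauss--Green formula for Anzellotti pairings. The boundary condition for $T$ is obtained on all of $\partial\Omega$.
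\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\bR^n$ is a bounded Lipschitz domain with outer unit normal $\nu$. The integrand $\phi$ is continuous on $\overline\Omega\times\bR^n$, and for each $x$ we assume:
\begin{itemize}
\item[(C1)] $\alpha|\xi|\le\phi(x,\xi)\le\alpha^{-1}|\xi|$, with a fixed constant $\alpha>0$;
\item[(C2)] $\phi(x,\cdot)$ is a norm.
\end{itemize}
We write $\phi^0(x,\cdot)$ for the dual norm, so $\phi^0(x,T)\le1$ means that $T\cdot\xi\le\phi(x,\xi)$ for all $\xi$. Let $\cM$ be the space of finite $\bR^n$-valued Borel measures on $\Omega$, and regard $L^1(\Omega;\bR^n)$ as a subspace of $\cM$. For $p\in\cM$ put
\[
\phi(x,p):=\phi\Big(x,\frac{dp}{d|p|}\Big)|p|,\qquad \|p\|:=\int_\Omega\phi(x,p).
\]
By (C1) and (C2), $\|\cdot\|$ is a norm on $\cM$.

Fix $\psi\in W^{1,1}(\Omega)$ and $f\in BV(\Omega)$ with $f\ge\psi$ a.e. Values of $BV$ functions on $\partial\Omega$ are always inner traces. Set
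\[
\cA_f:=\{u\in BV(\Omega):u\ge\psi\text{ a.e.}\},\qquad
BV_f:=\{u\in\cA_f:u=f\text{ on }\partial\Omega\}.
\]
(If $f$ is given on $\bR^n$, the members of $\cA_f$ may be thought of as extended by $f$.) The least gradient problem with obstacle is
\begin{equation}\label{P}
m:=\inf_{u\in BV_f}\int_\Omega\phi(x,Du),
\end{equation}
and its relaxation is
\begin{equation}\label{R}
\inf_{u\in\cA_f}I(u),\qquad I(u):=\int_\Omega\phi(x,Du)+\int_{\partial\Omega}\phi(x,\nu)|f-u|\,d\cH^{n-1}.
\end{equation}

For $\phi=|\xi|$, problem \eqref{P} was studied by Sternberg, Williams and Ziemer \cite{SWZ} without an obstacle, and by Ziemer and Zumbrun \cite{ZZ} with one. In the absence of an obstacle, a vector field common to all minimizers was found by Maz\'on, Rossi and Segura de Le\'on \cite{MRS} for $\phi=|\xi|$, and by Moradifam \cite{M} for general $\phi$. Scheven and Schmidt \cite{SS1,SS2} developed a duality theory for the isotropic obstacle problem, which also allows thin and discontinuous obstacles that are not considered here. Related work on obstacle problems in $BV$ includes \cite{Tr,BF}. Our subject is the structure theorem of Fotouhi and Moradifam \cite[Theorem 1.8]{FM}, together with the equality of infima in \cite[Proposition 1.4]{FM}. We do not revisit their results on existence, uniqueness and regularity.

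\begin{proposition}\label{prop}
The infima in \eqref{P} and \eqref{R} are equal. Hence any minimizer of \eqref{P} minimizes \eqref{R}.
\end{proposition}

The theorem concerns a field $T$ that is only bounded and whose divergence is a measure, so we fix the meaning of its terms. Let $u_\delta=\rho_\delta*u$, where $\rho_\delta$ is the standard mollifier.
\begin{itemize}
\item The pairing $(T,Dw)$ is the distributional limit of $T\cdot\nabla w_\delta$ as $\delta\to0$, and $T\cdot\frac{Dw}{|Dw|}$ is its density with respect to $|Dw|$. This is the usual pairing of Anzellotti \cite{A} and Chen and Frid \cite{CF}; see Remark \ref{rem:pairing}.
\item The normal trace $[T,\nu]\in L^\infty(\partial\Omega)$ is determined by
\begin{equation}\label{green}
\int_{\partial\Omega}[T,\nu]\,\zeta\,d\cH^{n-1}=\int_\Omega T\cdot\nabla\zeta\,dx+\int_\Omega\zeta\,d(\nabla\cdot T),\qquad\zeta\in C^1(\overline\Omega).
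\end{equation}
\item The set $\{w>\psi\}$ consists of the points $x\in\Omega$ at which the averages of $w-\psi$ over $B_r(x)$ have a positive lower limit as $r\to0$. It contains every point where the precise representatives exist and satisfy $w^*>\psi^*$.
\end{itemize}
The existence of the pairing and of the trace will be proved along the way.

\begin{theorem}\label{main}
There is a field $T\in L^\infty(\Omega;\bR^n)$, with $\phi^0(x,T)\le1$ a.e.\ and with $\nabla\cdot T$ a finite nonpositive measure, such that each minimizer $w$ of \eqref{P} or \eqref{R} satisfies
\begin{align}
T\cdot\frac{Dw}{|Dw|}&=\phi\Big(x,\frac{Dw}{|Dw|}\Big)&&|Dw|\text{-a.e.\ in }\Omega,\label{interior}\\
[T,\nu]\,(f-w)&=\phi(x,\nu)|f-w|&&\cH^{n-1}\text{-a.e.\ on }\partial\Omega,\label{boundary}\\
|\nabla\cdot T|\big(\{w>\psi\}\big)&=0.\label{free}
\end{align}
\end{theorem}

This is slightly more than \cite[Theorem 1.8]{FM}, where $f$ is of class $W^{1,1}$ and \eqref{boundary} is asserted on the part of $\partial\Omega$ where $w>\psi$.

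The proof in \cite{FM} applies Fenchel duality in $W^{1,1}_0(\Omega)$, computes the conjugate of the constraint, and carries the result over to $BV$ through the pairing. This route needs two further inputs: that infima over admissible Sobolev functions agree with infima over admissible $BV$ functions, and a calculus of pairings for fields whose divergence is a measure. The treatment of the isotropic case in \cite{SS1,SS2} relies on new pairings, capacities and one-sided approximation.

We avoid these steps by applying the Hahn--Banach theorem in $\cM$ rather than in $L^1$. The resulting functional $L$ can be tested on $BV$ competitors directly, and $T$ is its restriction to $L^1$. No description of the dual of $\cM$ is needed. Indeed, by the product rule, the variations we use have gradients of the form $\zeta Dw$ plus an $L^1$ field, up to an error of small norm, and minimality forces the value of $L(\zeta Dw)$. Apart from basic measure theory, the proof uses only separation of convex sets, the duality $(L^1)^*=L^\infty$, and the product rule and boundary trace for $BV$ functions.

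The individual devices are known. The dual description of the distance to a convex set is classical \cite{L}, and calibrations were obtained from the Hahn--Banach theorem by Federer \cite{F}. The interpolation between $w$ and $f$ near $\partial\Omega$ is used in \cite{FM}, and the variation $w-\zeta(w-\psi)$ is the usual way to prove complementarity in obstacle problems. Lemmas \ref{layer} and \ref{trace} are versions of standard facts (compare \cite{A,CF,SS1}), which we prove in full. Our contribution is the observation that separation in $\cM$ makes these devices sufficient.

\section{Structure of minimizers}

We begin with two lemmas on the boundary. They involve neither the obstacle nor the minimization.

\begin{lemma}\label{layer}
For small $\e>0$ there are Lipschitz functions $\kappa_\e:\overline\Omega\to[0,1]$, equal to $1$ near $\partial\Omega$ and to $0$ where $\operatorname{dist}(x,\partial\Omega)\ge2\e$, such that
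\begin{equation}\label{layer-est}
\limsup_{\e\to0}\int_\Omega|v|\,\phi(x,\nabla\kappa_\e)\,dx\le\int_{\partial\Omega}|v|\,\phi(x,\nu)\,d\cH^{n-1}\qquad\text{for all }v\in BV(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many coordinate cylinders $Q_i$ in which $\Omega$ is the region $x_n>\gamma_i(x')$ above a Lipschitz graph. Choose $0\le\theta_i\in C_c^\infty(Q_i)$ with $\sum_i\theta_i\le1$ and with equality near $\partial\Omega$. Using the coordinates of $Q_i$ in the $i$-th term, set
\[
\kappa_\e(x):=\sum_i\theta_i(x)\,h\Big(\frac{x_n-\gamma_i(x')}{\e}\Big),\qquad h(t):=\min\{1,(2-t)_+\}.
\]
Only \eqref{layer-est} needs checking. The terms of $\nabla\kappa_\e$ containing $\nabla\theta_i$ are bounded and tend to $0$ pointwise in $\Omega$, so they contribute $o(1)$. Since $(\nabla\gamma_i,-1)\,dx'=\nu\,d\cH^{n-1}$ on the graph, the $i$-th remaining term contributes at most
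\[
\frac1\e\int_\e^{2\e}\int_{\partial\Omega\cap Q_i}(\theta_i|v|)(y+te_n)\,\phi\big(y+te_n,\nu(y)\big)\,d\cH^{n-1}(y)\,dt.
\]
The trace of $v$ is the limit in $L^1(\partial\Omega\cap Q_i)$ of $v(\cdot+te_n)$ as $t\downarrow0$ outside a null set \cite[Section 5.3]{EG}. So this expression tends to $\int_{\partial\Omega}\theta_i|v|\phi(y,\nu)\,d\cH^{n-1}$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{trace}
Let $T\in L^\infty(\Omega;\bR^n)$ satisfy $\phi^0(x,T)\le1$ a.e.\ and $\mu:=-\nabla\cdot T\ge0$. Then $\mu$ is a finite measure, $[T,\nu]$ exists, $|[T,\nu]|\le\phi(x,\nu)$, and
\begin{equation}\label{flux}
\lim_{\e\to0}\int_\Omega v\,T\cdot\nabla\kappa_\e\,dx=\int_{\partial\Omega}[T,\nu]\,v\,d\cH^{n-1}\qquad\text{for all }v\in BV(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
A nonnegative distribution is a Radon measure. For $\zeta\in C^1(\overline\Omega)$, test $\mu=-\nabla\cdot T$ with the compactly supported Lipschitz function $(1-\kappa_\e)\zeta$:
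\[
\int_\Omega\zeta\,T\cdot\nabla\kappa_\e\,dx=\int_\Omega(1-\kappa_\e)\,T\cdot\nabla\zeta\,dx-\int_\Omega(1-\kappa_\e)\,\zeta\,d\mu .
\]
We have $|T\cdot\nabla\kappa_\e|\le\phi(x,\nabla\kappa_\e)$. Taking $\zeta=1$, we get $\mu(\Omega)<\infty$ from \eqref{layer-est} and Fatou's lemma. For any $\zeta$, both sides therefore converge to the right side of \eqref{green}, and by \eqref{layer-est} the limit is at most $\int_{\partial\Omega}|\zeta|\phi(x,\nu)\,d\cH^{n-1}$ in absolute value. The restrictions $\zeta|_{\partial\Omega}$ are dense in $L^1(\partial\Omega)$, so the limit is represented by a function $[T,\nu]$ with $|[T,\nu]|\le\phi(x,\nu)$. This proves \eqref{green}, and \eqref{flux} for $v=\zeta$. For general $v$, choose $\zeta$ close to $v$ in $L^1(\partial\Omega)$ and apply \eqref{layer-est} to $v-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: The field.} There is a linear functional $L$ on $\cM$ such that
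\begin{equation}\label{HB}
L(p)\le\|p\|\quad\text{for }p\in\cM,\qquad L(Du)\ge m\quad\text{for }u\in BV_f.
\end{equation}
If $m=0$, take $L=0$. Otherwise the open ball $\{\|p\|<m\}$ is disjoint from the nonempty convex set $\{Du:u\in BV_f\}$. The Hahn--Banach theorem gives $L$ with $L<m$ on the ball and $L\ge m$ on that set, and \eqref{HB} follows by homogeneity.

On $L^1(\Omega;\bR^n)$ we have $L(p)=\int_\Omega T\cdot p\,dx$ for some $T\in L^\infty(\Omega;\bR^n)$. Taking $p=\chi_A\,\xi$ in \eqref{HB}, with $A\subset\Omega$ measurable and $\xi\in\bQ^n$, gives $\phi^0(x,T)\le1$ a.e. If $0\le\zeta\in C_c^\infty(\Omega)$, then $f+t\zeta\in BV_f$ for all $t>0$, and letting $t\to\infty$ in \eqref{HB} gives $\int_\Omega T\cdot\nabla\zeta\,dx\ge0$. Thus $\mu:=-\nabla\cdot T\ge0$, and Lemma \ref{trace} applies.

\medskip
{\it Step 2: The boundary.} For any $w\in\cA_f$, the function $u^\e:=(1-\kappa_\e)w+\kappa_\e f$ belongs to $BV_f$, and
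\[
Du^\e=Dw+(f-w)\nabla\kappa_\e+\kappa_\e D(f-w).
\]
The middle term lies in $L^1$, and the last tends to $0$ in norm by dominated convergence. So \eqref{HB} and Lemma \ref{trace} give
\begin{equation}\label{chain}
m\le\lim_{\e\to0}L(Du^\e)=L(Dw)+\int_{\partial\Omega}[T,\nu]\,(f-w)\,d\cH^{n-1}\le I(w).
\end{equation}
Since $I(u)=\|Du\|$ on $BV_f\subset\cA_f$, it follows that $\inf_{\cA_f}I=m$.

From now on let $w$ minimize \eqref{P} or \eqref{R}. In both cases $I(w)=m$, so equality holds throughout \eqref{chain}. As $L(Dw)\le\|Dw\|$ and $|[T,\nu]|\le\phi(x,\nu)$, we obtain \eqref{boundary}, together with
\begin{equation}\label{tight}
L(Dw)=\|Dw\|,\qquad\lim_{\e\to0}L(Du^\e)=m.
\end{equation}

\medskip
{\it Step 3: The interior.} Put $v:=w-\psi\ge0$, and fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. The inequalities $L(\zeta Dw)\le\|\zeta Dw\|$ and $L((1-\zeta)Dw)\le\|(1-\zeta)Dw\|$ add up to the first equality in \eqref{tight}. Hence
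\[
L(\zeta Dw)=\int_\Omega\zeta\,\phi(x,Dw).
\]
For small $\e$ we have $u^\e=w$ on the support of $\zeta$, so $u^\e-\zeta v\in BV_f$. By \eqref{HB} and \eqref{tight}, $L(D(\zeta v))\le L(Du^\e)-m\to0$. Now $D(\zeta v)=\zeta Dw-(\zeta\nabla\psi-v\nabla\zeta)$, and the field in parentheses lies in $L^1$. Therefore
\begin{equation}\label{key}
\int_\Omega\zeta\,\phi(x,Dw)\le\int_\Omega T\cdot(\zeta\nabla\psi-v\nabla\zeta)\,dx.
\end{equation}

The field $\zeta\nabla\psi-v\nabla\zeta$ is the $L^1$ limit of $\zeta\nabla\psi_\delta-v_\delta\nabla\zeta=\zeta\nabla w_\delta-\nabla(\zeta v_\delta)$. So \eqref{key} says that, as $\delta\to0$,
\begin{equation}\label{lower}
\int_\Omega\zeta\,\phi(x,Dw)+\int_\Omega\zeta v_\delta\,d\mu\le\int_\Omega\zeta\,T\cdot\nabla w_\delta\,dx+o(1).
\end{equation}
On the other hand, write $Dw=\sigma|Dw|$. Since $T(x)\cdot\sigma(y)\le\phi(x,\sigma(y))$ and $\phi$ is continuous,
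\begin{equation}\label{upper}
\begin{aligned}
\int_\Omega\zeta\,T\cdot\nabla w_\delta\,dx&\le\int_\Omega\int_\Omega\rho_\delta(x-y)\,\zeta(x)\,\phi(x,\sigma(y))\,dx\,d|Dw|(y)\\
&=\int_\Omega\zeta\,\phi(x,Dw)+o(1).
\end{aligned}
\end{equation}
As $v_\delta\ge0$ and $\mu\ge0$, inequalities \eqref{lower} and \eqref{upper} force
\begin{equation}\label{limits}
\int_\Omega\zeta\,T\cdot\nabla w_\delta\,dx\to\int_\Omega\zeta\,\phi(x,Dw),\qquad\int_\Omega\zeta v_\delta\,d\mu\to0.
\end{equation}
The functions $\zeta$ considered span $C_c^\infty(\Omega)$, so the first limit says that $(T,Dw)=\phi(x,Dw)$. This is \eqref{interior}. By the second limit and Fatou's lemma, $\liminf_{k\to\infty}v_{1/k}=0$ $\mu$-a.e. But $v_\delta(x)$ is at least a fixed positive multiple of the average of $v$ over $B_{\delta/2}(x)$, so this lower limit is positive everywhere on $\{w>\psi\}$. This proves \eqref{free}.
\end{proof}

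\begin{proof}[Proof of Proposition \ref{prop}]
The equality $\inf_{\cA_f}I=m$ was deduced from \eqref{chain} without assuming that a minimizer exists.
\end{proof}

The following remarks comment on the statement and are not used in the proof.

\begin{remark}\label{rem:pairing}
The other customary definitions of the pairing give the same measure. For $0\le\zeta\in C_c^\infty(\Omega)$ we have
\[
\int_\Omega\zeta|\psi_\delta-\psi_{\delta'}|\,d\mu=\int_\Omega T\cdot\nabla\big(\zeta|\psi_\delta-\psi_{\delta'}|\big)\,dx\to0\qquad\text{as }\delta,\delta'\to0.
\]
By \eqref{limits}, $w_\delta=\psi_\delta+v_\delta$ therefore converges in $L^1_{\rm loc}(\mu)$, even if $w$ is unbounded. The limit is $w^*$, because $w_\delta\to w^*$ $\cH^{n-1}$-a.e.\ \cite[Corollary 3.80]{AFP} and $\mu$ vanishes on $\cH^{n-1}$-null sets \cite[Proposition 3.1]{CF}. Hence
\[
(T,Dw)=\nabla\cdot(wT)-w^*\,\nabla\cdot T .
\]
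The upper and lower approximate limits of $w$ satisfy $w^+\ge w^-\ge\psi^*$ $\cH^{n-1}$-a.e., so \eqref{free} gives $w^+=w^-=\psi^*$ $\mu$-a.e. One may thus replace $w^*$ by $w^+$, as is done in \cite{SS1,SS2}.
\end{remark}

\begin{remark}
The set in \eqref{free} cannot be understood up to Lebesgue null sets. Take $\Omega=(-1,1)$, $\phi=|\xi|$ and $f=\psi=1-|x|$. Both $\psi$ and the constant $1$ minimize \eqref{R}. The first forces $T=-\operatorname{sign}x$, so $\nabla\cdot T$ has an atom at the origin. The second exceeds $\psi$ at every other point.
\end{remark}

\begin{remark}
The lower bound in (C1) can be dropped. If $\phi(x,\cdot)$ is only a seminorm, the set $\{\|p\|<m\}$ is still convex and open in the total variation norm, and the proof is unchanged. In particular, Theorem \ref{main} holds for $\phi=a(x)|\xi|$ with any $0\le a\in C(\overline\Omega)$, the bound on the field being $|T|\le a$.
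\end{remark}

\end{document}
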